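\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{float}
\usepackage{enumitem}

\newcommand{\sat}{\mathit{sat}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\floatstyle{ruled}
\newfloat{algorithm}{H}{loa}
\floatname{algorithm}{Algorithm}

\newlist{lines}{enumerate}{3}
\setlist[lines]{nolistsep,label*=\arabic*.}

\title{Lower bounds for minimum cost flow and\\ multiple-source flow over time in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that several advantages of planarity for maximum flow are lost once the arcs have costs or transit times. Minimum cost flow is P-complete in planar graphs. Under the Strong Exponential Time Hypothesis, maintaining the minimum cost while a single arc changes takes $n^{1-o(1)}$ time per change, so recomputing from scratch is essentially optimal. Under the same hypothesis, deciding whether the supplies of many sources can reach one sink by a deadline takes $n^{2-o(1)}$ time, although one source takes almost-linear time. These two bounds hold for polynomially bounded integers, and all three results hold for acyclic planar graphs of treewidth $3$. They come from one construction. For any Boolean circuit $C$ we build a planar network of linear size whose maximum flow over time, with a time horizon $T$ that encodes an input $x$, is exactly $T^2+C(x)$.
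\end{abstract}

\section{Introduction}

The \emph{maximum flow} problem asks how much flow a capacitated network can carry from its sources to its sinks. For a planar graph with $n$ vertices, one source and one sink, Borradaile and Klein \cite{BK09} solve it in $O(n\log n)$ time. Many sources and sinks are harder to handle, because joining them to two new terminals makes the graph non-planar. Nussbaum \cite{N10} solved the multiple-source multiple-sink problem in $O(n^{3/2}\log^2 n)$ time, and Borradaile et al.~\cite{BKMNW17} reduced the bound to $O(n\log^3 n)$.

For polynomially bounded integer capacities, almost-linear time is now known in all graphs \cite{CKL22}. Planar graphs nevertheless keep three advantages. First, a planar maximum $s$--$t$ flow can be computed in NC \cite{J87}, while the general problem is P-complete \cite{GSS82}. Second, its value can be updated in sublinear time when the graph changes. Italiano et al.~\cite{INSW11} showed this for undirected graphs, and \cite{K24,FGMPP26} give further sublinear oracles and dynamic algorithms. In general sparse graphs this is impossible under the \emph{Strong Exponential Time Hypothesis} (SETH) \cite{D16}. Third, the flow values between a fixed terminal and all other vertices can be found in near-linear total time \cite{LNSW12}, while general sparse graphs need quadratic time under SETH \cite{AVY18}.

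We ask whether these advantages, and the ability to handle many sources at little extra cost, survive when each arc also has a length. If the length is a price we get the \emph{minimum cost flow} problem. If it is a transit time we get \emph{flows over time} \cite{FF62}, whose multiple-source version is the standard model of evacuation \cite{HT00}. The applications that motivate planar flows lead to both. Road networks have transit times, and in computer vision, passing from two labels to many labels with convex penalties replaces a minimum cut by the dual of a minimum cost flow \cite{KS09}. Dong et al.~\cite{DGGLPSY22} compute a single planar minimum cost flow in near-linear time for polynomially bounded integers, so one might hope that the rest of the planar theory extends as well.

Little was known against this hope. Abboud and Dahlgaard \cite{AD16} proved a conditional $n^{1/2-o(1)}$ lower bound for dynamic shortest paths and weighted matching in planar graphs. To our knowledge this is the best previous lower bound for dynamic planar minimum cost flow, and it leaves room for sublinear algorithms. Zadeh \cite{Z73} found networks on which the successive shortest path algorithm takes exponentially many steps. Disser and Skutella \cite{DS19} embedded the Partition problem in such networks, and showed that questions about the run of this algorithm and about earliest arrival flows are NP-hard. Mulmuley \cite{M99} used parametric instances with exponentially many breakpoints to prove a lower bound for minimum cost flow in a parallel model without bit operations.

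We show that none of the advantages survives. The following results hold for acyclic planar graphs of treewidth at most $3$.
\begin{enumerate}
\item Minimum cost flow and maximum flow over time are P-complete (Theorem~\ref{thm:parallel}).
\item Under SETH, the minimum cost cannot be maintained in $O(n^{1-\eps})$ amortized time per update, even after any polynomial amount of preprocessing, and even if only one arc ever changes (Theorem~\ref{thm:dynamic}). This matches recomputation by \cite{DGGLPSY22}.
\item Under SETH, multiple-source single-sink flow over time cannot be solved in $O(n^{2-\eps})$ time, even with all terminals on one face. Neither can minimum cost flow from every vertex to a fixed sink, for which quadratic time is therefore essentially optimal (Theorem~\ref{thm:static}).
\end{enumerate}
The treewidth is as surprising as the planarity. In graphs of bounded treewidth, maximum flow is solved in linear time and in NC by replacing subgraphs with networks of constant size \cite{HKNR98}. In two-terminal series-parallel networks, which have treewidth $2$, the minimum cost is a function of the flow value with only linearly many pieces, and it can be computed in near-linear time \cite{BT93}.

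The last two results are conditional, though on a hypothesis weaker than SETH. Their numbers are bounded by a polynomial whose degree depends on $\eps$. The first result uses numbers with $O(n)$ bits. None of the results applies to unit capacities or to approximation.

Hardness proofs for flows usually let wires cross, which a planar network does not allow. We avoid crossings by storing all the wires of a circuit in the digits of a single number, the time horizon. Each layer of our network reads the leading digit and updates the lower digits. The flow value is a convex function of the horizon, so it cannot equal an arbitrary Boolean function, but it can equal a parabola plus an arbitrary Boolean function. The underlying graph of our network is that of Zadeh \cite{Z73} and of Disser and Skutella \cite{DS19}, which is the work closest to ours. Building a parabola by repeated folding is an idea from approximation theory, see Yarotsky \cite{Y17}. Geometrically decreasing weights for the gates of a circuit appear in \cite{GSS82}, and our way of splitting a satisfiability instance is that of Williams \cite{W05}.

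\section{Preliminaries}

A \emph{network} $N$ is a directed graph with a source $s$ and a sink $t$, in which every arc $e$ has a capacity $c(e)\ge 0$ and a length $\tau(e)\ge 0$. We read $\tau(e)$ as a cost or as a transit time, according to the problem. All capacities and lengths are integers. We allow parallel arcs. They can be subdivided without affecting any of our results. We write $z^+=\max\{z,0\}$.

A network is \emph{proper} if it satisfies the following three conditions:
\begin{itemize}[nolistsep]
\item it is acyclic, no arc enters $s$, and no arc leaves $t$;
\item it has a planar embedding with $s$ and $t$ on the outer face;
\item it has a tree decomposition of width at most $3$ in which some bag contains both $s$ and $t$.
\end{itemize}

Let $|f|$ denote the value of an $s$--$t$ flow $f$. For a proper network $N$ and a real number $T$ define
\begin{equation}\label{eq:primal}
V_N(T)=\max_f\Big(T|f|-\sum_e\tau(e)f(e)\Big).
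\end{equation}
For $T\ge 0$ this is the value of a \emph{maximum flow over time} with \emph{horizon} $T$, that is, the largest amount that can reach $t$ by time $T$ when $c(e)$ bounds the rate of flow into $e$. This is a theorem of Ford and Fulkerson \cite{FF62}. We use its continuous-time form \cite{FT98}.

Let $F_N$ be the total capacity of the arcs that leave $s$. Since $0\le |f|\le F_N$, the function $V_N$ is nondecreasing and its slope is at most $F_N$. Suppose we add to $N$ a \emph{bypass} arc from $s$ to $t$ of capacity $F_N$ and cost $T\ge 0$. The network remains proper, and by \eqref{eq:primal},
\begin{equation}\label{eq:mincost}
\text{the minimum cost of a flow of value $F_N$ is }\ F_N\,T-V_N(T).
\end{equation}

By linear programming duality,
\begin{equation}\label{eq:dual}
V_N(T)=\min_y\sum_{e=(u,v)}c(e)\,\big(y(v)-y(u)-\tau(e)\big)^+,
\end{equation}
where $y$ ranges over the real functions on the vertices with $y(t)-y(s)=T$.

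Let $\varphi$ be a convex piecewise linear function that vanishes for $z\le 0$ and has integer slopes and breakpoints. A \emph{$\varphi$-bundle} from $u$ to $v$ has one arc $(u,v)$ for each breakpoint of $\varphi$. The length of the arc is the breakpoint, and its capacity is the increase of the slope there. The bundle contributes exactly $\varphi(y(v)-y(u))$ to the sum in \eqref{eq:dual}.

In \emph{multiple-source flow over time} we are given sources $s_1,\dots,s_k$ with supplies $b_1,\dots,b_k$, a sink $t$ and a horizon $H$. We have to decide whether all the supplies can reach $t$ by time $H$. For a set $A$ of sources, let $o(A)$ be the largest amount that can be sent from $A$ to $t$ by time $H$ if the supplies are unlimited. By a criterion of Klinz (see \cite{HT00,FT98}), the instance is feasible if and only if
\begin{equation}\label{eq:klinz}
\sum_{s_j\in A}b_j\le o(A)\qquad\text{for every set $A$ of sources.}
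\end{equation}

\subsection{Circuits}

A \emph{circuit} $C$ has gates $1,\dots,m$. The first $d<m$ gates are the inputs $x_1,\dots,x_d$. Every other gate is a NOR gate with two incoming wires, which come from earlier gates, possibly from the same one. The output $C(x)$ is the value of gate $m$. Any Boolean circuit of fan-in two can be put in this form with a constant factor increase in size, and we can pad a circuit with unused gates. Evaluating a circuit is P-complete under logarithmic space reductions \cite{L75}.

Our time bounds use the following assumption.

\begin{hypothesis}\label{hyp}
For every $\delta>0$ there is a constant $\kappa$ such that no algorithm decides the satisfiability of circuits with $\nu$ inputs and at most $\kappa\nu$ gates in $O(2^{(1-\delta)\nu})$ time.
\end{hypothesis}

SETH implies Hypothesis~\ref{hyp}, by the sparsification lemma \cite{IPZ01}. Our reductions are deterministic, so they apply to randomized algorithms if the hypothesis does.

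\section{Sums and folds}\label{sec:fold}

We build networks with two operations. The \emph{sum} of several networks is obtained from disjoint copies of them by identifying all the sources and identifying all the sinks.

\begin{lemma}\label{lem:sum}
The sum $N$ of proper networks $N_1,\dots,N_M$ is proper, and $V_N=\sum_i V_{N_i}$.
\end{lemma}
\begin{proof}
Draw the networks side by side between $s$ and $t$. For the tree decomposition, join a new bag $\{s,t\}$ to a bag of each $N_i$ that contains $s$ and $t$. A flow in $N$ is an independent choice of a flow in each $N_i$, so the equality follows from \eqref{eq:primal}.
\end{proof}

The second operation is the key to our results. Its parameters are an integer $\Delta>0$ and even integers $0=p_0<p_1<p_2$ whose consecutive differences are at least $\Delta$. Let $p_3=p_2+\Delta$. We define two convex piecewise linear approximations of $z^2$, one by chords and one by tangents.

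The function $\varphi$ vanishes for $z\le 0$. It has slope $p_j+p_{j+1}$ on $[p_j,p_{j+1}]$ for $j=0,1,2$, and it keeps its last slope beyond $p_3$. Hence $\varphi(p_j)=p_j^2$. The function $\psi$ is
\[
\psi(z)=\max_{j\in\{0,1,2\}}\big(2p_jz-p_j^2\big)=z^2-\min_{j\in\{0,1,2\}}(z-p_j)^2 .
\]
It vanishes for $z\le 0$, and its breakpoints $p_1/2$ and $(p_1+p_2)/2$ are integers.

Let $N'$ be a network with source $s'$ and sink $t'$. The \emph{fold} of $N'$ is the network obtained by adding a new source $s$, a new sink $t$, and four bundles:
\begin{itemize}[nolistsep]
\item a $\varphi$-bundle from $s$ to $s'$ and a $\varphi$-bundle from $t'$ to $t$;
\item a $\psi$-bundle from $s$ to $t'$ and a $\psi$-bundle from $s'$ to $t$.
\end{itemize}
This adds two vertices and ten arcs.

\begin{lemma}\label{lem:proper}
The fold $N$ of a proper network $N'$ is proper, and $F_N=4p_2+\Delta$.
\end{lemma}
\begin{proof}
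Every new arc leaves $s$ or enters $t$, so the first condition holds. Draw $N'$ with $s'$ at the top and $t'$ at the bottom of its outer face. Place $s$ to the left of the drawing and $t$ to its right, and join each of them to $s'$ and to $t'$. No arcs cross, and the new outer face is bounded by $s,s',t,t'$. For the tree decomposition, attach the bag $\{s,t,s',t'\}$ to a bag that contains $s'$ and $t'$. Finally, the capacity of a bundle is the last slope of its function, which is $2p_2+\Delta$ for $\varphi$ and $2p_2$ for $\psi$.
\end{proof}

The next lemma says that a fold subtracts one of three prescribed numbers from the horizon, and that the difference between the flow value and the parabola does not change.

\begin{lemma}\label{lem:fold}
Let $N$ be the fold of a proper network $N'$ with $F_{N'}\le\Delta$. Let $T=2p_j+R$, where $j\in\{0,1,2\}$ and $0\le R\le\Delta/2$. Then
\[
V_N(T)-T^2=V_{N'}(R)-R^2 .
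\]
\end{lemma}
\begin{proof}
In \eqref{eq:dual} put $y(s)=0$, $y(t)=T$, $y(s')=\alpha$ and $y(t')=T-\beta$. Minimizing first over the other vertices of $N'$ gives
\begin{equation}\label{eq:two}
V_N(T)=\min_{\alpha,\beta}\Big(h(\alpha)+h(\beta)+V_{N'}(T-\alpha-\beta)\Big),
\qquad\text{where } h(z)=\varphi(z)+\psi(T-z).
\end{equation}

Write $p=p_j$. The slope of $\varphi$ is at most $2p$ to the left of $p$, and at least $2p+\Delta$ to the right of $p$. Therefore, for every $z$,
\[
\varphi(z)\ge p^2+2p(z-p)+\Delta(z-p)^+ .
\]
By the definition of $\psi$ we also have $\psi(T-z)\ge 2p(T-z)-p^2$. Adding the two inequalities, we get
\begin{equation}\label{eq:h}
h(z)\ge 2pT-2p^2+\Delta(z-p)^+ .
\end{equation}
Both inequalities are tight at $z=p$. For the second one, this is because $T-p=p+R$ is within $\Delta/2$ of $p$, so none of $p_0,p_1,p_2$ is closer to it than $p$.

The function $V_{N'}$ is nondecreasing and has slope at most $\Delta$. Since $T-\alpha-\beta=R-(\alpha-p)-(\beta-p)$, it follows that
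\begin{equation}\label{eq:inner}
V_{N'}(T-\alpha-\beta)\ge V_{N'}(R)-\Delta(\alpha-p)^+-\Delta(\beta-p)^+ ,
\end{equation}
with equality at $\alpha=\beta=p$.

Substitute \eqref{eq:h} for $z=\alpha$ and $z=\beta$, together with \eqref{eq:inner}, into \eqref{eq:two}. The terms with $\Delta$ cancel. Thus the minimum is attained at $\alpha=\beta=p$, and it equals $4pT-4p^2+V_{N'}(R)$. The lemma follows, since $4pT-4p^2=T^2-(T-2p)^2=T^2-R^2$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

All our lower bounds use one procedure, which turns a circuit into a network. For a circuit with $m$ gates and $d$ inputs, let $B_g=4\cdot16^{\,m+1-g}$ for $1\le g\le m+1$. We encode an input $x\in\{0,1\}^d$ by the horizon
\begin{equation}\label{eq:T}
T(x)=\sum_{g=1}^{d}(1-x_g)B_g+\sum_{g=d+1}^{m}2B_g+B_{m+1}.
\end{equation}
The encoding depends on the circuit only through $m$ and $d$, and different inputs get different horizons. We prove the following theorem in Section~\ref{sec:circuit}.

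\begin{theorem}\label{thm:circuit}
For every circuit $C$ with $m$ gates there is a proper network $N_C$ with $2m+2$ vertices and $10m+1$ arcs, whose capacities and lengths are at most $20\cdot16^m$, such that
\[
V_{N_C}(T(x))=T(x)^2+C(x)\qquad\text{for every input } x.
\]
The network can be constructed from $C$ in logarithmic space.
\end{theorem}

We begin with parallel computation. Given $C$ and $x$, let $N=N_C$ and $T=T(x)$. Then $C(x)=1$ if and only if $T^2+1$ units can reach $t$ by time $T$. By \eqref{eq:mincost}, this holds if and only if $N$ with a bypass of cost $T$ has a flow of value $F_N$ and cost at most $F_NT-T^2-1$. These numbers can be computed in logarithmic space. Both problems are in P, so we obtain the following.

\begin{theorem}\label{thm:parallel}
It is P-complete to decide whether a network has a flow of a given value and of at most a given cost. It is also P-complete to decide whether a given amount can be sent from the source to the sink within a given horizon. Both statements hold for acyclic planar networks of treewidth at most $3$, with the source and the sink on the outer face.
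\end{theorem}

The reduction has only $O(m)$ vertices. Hence even a parallel algorithm for these networks with $O(n^{1-\eps})$ time and polynomially many processors would evaluate every circuit of size $m$ in $O(m^{1-\eps})$ parallel time.

For the sequential bounds we take the sum of many small networks. Let $\Phi$ be a circuit with $\nu$ inputs and at most $\kappa\nu$ gates. Split its inputs into a block $z$ of $a$ bits and a block $x$ of $d=\nu-a$ bits, and let $M=2^a$. For each of the $M$ values of $z$, let $C_z$ be a circuit that computes $x\mapsto\neg\Phi(z,x)$. We pad these circuits to a common size $m=O(\kappa\nu)$, so they share the encoding $T(x)$. Let $N_\Phi$ be the sum of the networks $N_{C_z}$. Let $\sat(x)$ be the number of $z$ with $\Phi(z,x)=1$. By Lemma~\ref{lem:sum} and Theorem~\ref{thm:circuit}, the network $N_\Phi$ is proper and
\begin{equation}\label{eq:count}
V_{N_\Phi}(T(x))=M\,T(x)^2+M-\sat(x).
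\end{equation}
It has $\Theta(Mm)$ vertices and arcs, and we can construct it in $M\cdot\poly(\nu)$ time. All the numbers in the reductions below are at most $2^{O(\kappa\nu)}$. We write $F$ for $F_{N_\Phi}$, and we assume without loss of generality that $\eps<1$.

We use $N_\Phi$ first for the dynamic problem. Here we are given a network and a flow value, and we have to report the minimum cost of a flow of this value after each of $Q$ updates.

\begin{theorem}\label{thm:dynamic}
Assume Hypothesis~\ref{hyp}. For every $\eps>0$ and $q\ge1$ there is a constant $\gamma$ such that no algorithm solves the dynamic minimum cost flow problem in total time $O(n^q+Q\,n^{1-\eps})$ on acyclic planar networks of treewidth at most $3$, with $n$ vertices, $O(n)$ arcs and integers at most $n^\gamma$. This holds even if the updates are known in advance and only increase the cost of one fixed arc, or only decrease it. It also holds if the updates only change capacities, or only insert and delete arcs.
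\end{theorem}
\begin{proof}
Let $\kappa$ be the constant of Hypothesis~\ref{hyp} for $\delta=\eps/(4q)$, and take $a=\lceil\nu/(2q)\rceil$. Since $n\ge 2^{\nu/(2q)}$, all the numbers are at most $n^\gamma$ for some $\gamma=O(\kappa q)$.

Add a bypass to $N_\Phi$ and fix the flow value $F$. Set the cost of the bypass to each of the $Q=2^{\nu-a}$ horizons $T(x)$, in increasing or in decreasing order. By \eqref{eq:mincost} and \eqref{eq:count}, each reported cost determines $\sat(x)$. So we learn whether $\Phi$ is satisfiable. Since $n=2^a\cdot\poly(\nu)$, an algorithm as in the statement would take
\[
\big(2^{\nu/2}+2^{\nu-a}\,2^{(1-\eps)a}\big)\cdot\poly(\nu)=O\big(2^{(1-\delta)\nu}\big)
\]
time, which contradicts the hypothesis.

For the other kinds of updates, replace the bypass by a path of $d+1$ arcs of capacity $F$. Their costs are $B_1,\dots,B_d$ and the constant part of \eqref{eq:T}. In parallel to the $g$th arc, for $g\le d$, put an arc of cost $0$ that has capacity $F$ when $x_g=1$, and has capacity $0$ or is absent when $x_g=0$. The network is still proper, and the path acts as a bypass of cost $T(x)$. Moving to the next $x$ takes at most $d$ updates, which changes the running time by a factor of at most $\nu$.
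\end{proof}

With many sources we can ask all these queries in a single static instance.

\begin{theorem}\label{thm:static}
Assume Hypothesis~\ref{hyp}. For every $\eps>0$ there is a constant $\gamma$ such that neither of the following problems can be solved in $O(n^{2-\eps})$ time on acyclic planar graphs of treewidth at most $3$, with $n$ vertices, $O(n)$ arcs and integers at most $n^\gamma$:
\begin{enumerate}[nolistsep,label=(\alph*)]
\item deciding multiple-source flow over time, even when all the sources and the sink are on the outer face;
\item given a sink $t$ and a value $F$, computing for every vertex $v$ the minimum cost of a flow of value $F$ from $v$ to $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\kappa$ be the constant of Hypothesis~\ref{hyp} for $\delta=\eps/4$, and take $a=\lceil\nu/2\rceil$. List the $k=2^{\nu-a}$ horizons $T(x)$ as $T_1<\dots<T_k$, and let $H=T_k$. For each $j$, add to $N_\Phi$ a vertex $s_j$ in the outer face, with an arc $(s_j,s)$ of capacity $F$ and length $H-T_j$. The graph is acyclic and planar, it has treewidth at most $3$, and $s_1,\dots,s_k,t$ are on its outer face. It has $n=2^{\nu/2}\cdot\poly(\nu)$ vertices, and its numbers are at most $n^{O(\kappa)}$. So an $O(n^{2-\eps})$ time algorithm runs in $O(2^{(1-\delta)\nu})$ time, and it is enough to show that each of the two problems decides whether $\Phi$ is satisfiable.

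For (a), use the horizon $H$ and define the supplies by
\[
b_1+\dots+b_j=M\,T_j^2+M\qquad(1\le j\le k).
\]
They are positive integers, because the $T_j$ are increasing. Let $A$ be a nonempty set of sources, and let $s_j$ be its member of largest index. The value $o(A)$ is given by \eqref{eq:primal} with horizon $H$, after we merge $A$ into one source. The arc $(s_j,s)$ is the shortest arc that leaves $A$, and its capacity is at least the value of any flow in $N_\Phi$. So we may assume that all the flow uses this arc, and hence $o(A)=V_{N_\Phi}(T_j)$.

Among the sets whose largest index is $j$, the set $\{s_1,\dots,s_j\}$ has the largest supply. By \eqref{eq:klinz}, the instance is therefore feasible if and only if $M\,T_j^2+M\le V_{N_\Phi}(T_j)$ for every $j$. By \eqref{eq:count}, this holds if and only if $\sat(x)=0$ for every $x$, that is, if and only if $\Phi$ is unsatisfiable.

For (b), add also an arc $(s_j,t)$ of capacity $F$ and cost $H$ for every $j$. Each $s_j$ now lies on its own path of two edges between $s$ and $t$. These paths can be drawn side by side, and the bags $\{s_j,s,t\}$ keep the treewidth at most $3$. As in \eqref{eq:mincost}, the minimum cost of a flow of value $F$ from $s_j$ to $t$ is $FH-V_{N_\Phi}(T_j)$. By \eqref{eq:count}, these costs determine $\sat(x)$ for every $x$.
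\end{proof}

\section{A network that evaluates a circuit}\label{sec:circuit}

In this section we prove Theorem~\ref{thm:circuit}. We add to $C$ a dummy gate $m+1$, with a single incoming wire from gate $m$. For $g\le m$, let $W_g$ be the sum of $B_j$ over all the wires from $g$ to a gate $j$, counted with multiplicity. Every gate has at most two incoming wires, so
\begin{equation}\label{eq:small}
W_g\le 2\sum_{j>g}B_j<\frac{2}{15}B_g<\frac{B_g}{4}.
\end{equation}

The network has one fold for each gate. We build it from the inside, so the first gate gets the outermost fold.

\begin{algorithm}
  \begin{lines}
    \item Let $N_{m+1}$ be a single arc of capacity $17$ and length $3$.
    \item For $g=m,m-1,\dots,1$ do:
    \begin{lines}
      \item Set $\Delta=B_g/2$, $p_1=(B_g+W_g)/2$ and $p_2=(2B_g+W_g)/2$.
      \item Let $N_g$ be the fold of $N_{g+1}$ with these parameters.
    \end{lines}
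    \item Return $N_C=N_1$.
  \end{lines}
  \caption{\@} \label{alg:build}
\end{algorithm}

The parameters are valid. Indeed, $p_1$ and $p_2$ are even because every $B_j$ is divisible by $4$, and we have $p_1\ge\Delta$ and $p_2-p_1=\Delta$. By Lemma~\ref{lem:proper}, every $N_g$ is proper.

\begin{lemma}\label{lem:capacity}
For $1\le g\le m$ we have $F_{N_g}<5B_g$ and $F_{N_{g+1}}\le B_g/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:proper} and \eqref{eq:small}, $F_{N_g}=4B_g+2W_g+B_g/2<5B_g$. For $g<m$ this gives $F_{N_{g+1}}<5B_{g+1}<B_g/2$. For $g=m$ we have $F_{N_{m+1}}=17<32=B_m/2$.
\end{proof}

Now fix an input $x$. We describe the horizon that remains when the first $g-1$ gates have been evaluated. For $1\le g\le j\le m+1$ we define a digit $D_{g,j}\in\{0,1,2\}$. If $j$ is an input gate, then $D_{g,j}=1-x_j$. Otherwise, $D_{g,j}$ is the number of wires into $j$, not counting those that come from gates before $g$ whose value is $0$. Let
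\[
R_g=\sum_{j=g}^{m+1}D_{g,j}B_j .
\]
No wire is excluded when $g=1$, so $R_1=T(x)$ by \eqref{eq:T}. At the other end, $D_{m+1,m+1}$ is the value of gate $m$, so $R_{m+1}=4\,C(x)$.

\begin{lemma}\label{lem:step}
For $1\le g\le m$ we have $V_{N_g}(R_g)-R_g^2=V_{N_{g+1}}(R_{g+1})-R_{g+1}^2$.
\end{lemma}
\begin{proof}
Let $D=D_{g,g}$. If $g$ is a NOR gate, then both of its wires come from earlier gates, so $D$ is the number of its wires that carry $1$. If $g$ is an input, then $D=1-x_g$. In both cases, gate $g$ has value $1$ if and only if $D=0$.

Let $\Delta,p_1,p_2$ be the parameters of the fold that creates $N_g$, and let $p_0=0$. We claim that $R_g=2p_D+R_{g+1}$. If $D=0$, then gate $g$ has value $1$, so no later digit changes and $R_g=R_{g+1}$. If $D\ge1$, then gate $g$ has value $0$, so every later digit decreases by the number of wires that its gate receives from $g$. Hence $R_g-R_{g+1}=DB_g+W_g=2p_D$, as claimed.

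All the digits are between $0$ and $2$, so \eqref{eq:small} gives $0\le R_{g+1}<B_g/4=\Delta/2$. By Lemma~\ref{lem:capacity}, $F_{N_{g+1}}\le\Delta$. Thus Lemma~\ref{lem:fold} applies with $T=R_g$, $j=D$ and $R=R_{g+1}$.
\end{proof}

Applying Lemma~\ref{lem:step} for $g=1,\dots,m$, we get
\[
V_{N_C}(T(x))-T(x)^2=V_{N_{m+1}}\big(4\,C(x)\big)-\big(4\,C(x)\big)^2 .
\]
Since $V_{N_{m+1}}(T)=17(T-3)^+$, the right-hand side is $0$ when $C(x)=0$, and it is $17-16=1$ when $C(x)=1$.

The network has $2m+2$ vertices and $10m+1$ arcs. Every capacity and length in the fold of gate $g$ is less than $5B_g\le20\cdot16^m$. The base-$16$ digits of $W_g/4$ count the wires that leave $g$, and each capacity and length in the fold is a fixed linear combination of $B_g$ and $W_g$. So the network can be written in logarithmic space. This completes the proof of Theorem~\ref{thm:circuit}.

We close with the consequence for computer vision. Formula \eqref{eq:dual} is an energy with convex pairwise terms, in which $y(v)$ is the label of $v$. The network $N_\Phi$ is a planar acyclic graph with one source and one sink, both on the outer face, and its longest path has $O(m)$ arcs. It therefore has a visibility representation \cite{TT86} of height $O(m)$ and width $O(Mm)$, which exhibits it as a minor of a grid with $O(Mm^2)$ pixels. Inside the set of pixels that represents one vertex, penalize label differences by a weight larger than the total capacity of the network. Put each bundle on one grid edge, and give the unused grid edges weight $0$. The minimum energy is unchanged, and the size grows only by a factor of $O(\log n)$. So, under Hypothesis~\ref{hyp}, the minimum of a convex energy on a grid with polynomially many labels cannot be maintained in $O(n^{1-\eps})$ time per update, even if the updates only change the prescribed label of a single pixel.

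\end{document}
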